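\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\qedsymbol}{$\boxtimes$}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Badly approximable points on planar curves:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CCC$ be a $C^{(2)}$ planar curve whose curvature does not vanish
identically. Badziahin and Velani solved a problem of Davenport by showing
that the points of $\CCC$ which are badly approximable for each of finitely
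many pairs of weights form a set of Hausdorff dimension one. We give a short,
self-contained proof. Its tools are Taylor's formula, the cross product in
$\RR^3$ and a count of dyadic intervals. It also covers countably many pairs
of weights, and straight lines subject to a Diophantine condition.
\end{abstract}

\section{Introduction}

Write $\|x\|$ for the distance from $x\in\RR$ to $\ZZ$. The set $\bad$ of
\emph{badly approximable} numbers consists of those $x$ for which
$\inf_{q\in\NN}q\|qx\|>0$. Its planar analogues depend on a pair of
\emph{weights}
\begin{equation}\label{weights}
i,j\ge 0,\qquad i+j=1 ,
\end{equation}
and are given by
$$
\bad(i,j):=\Big\{(x,y)\in\RR^2:\ \inf_{q\in\NN}\,
q\max\{\|qx\|^{1/i},\|qy\|^{1/j}\}>0\Big\}.
$$
A term of weight zero is omitted, so that $\bad(1,0)=\bad\times\RR$ and
$\bad(0,1)=\RR\times\bad$.

\subsection{The problem}

Davenport \cite[p.~52]{Dav} asked whether the parabola $y=x^2$ contains
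continuum many points of $\bad(\frac12,\frac12)$. The same can be asked for
any weights and any curve
$$
\CCC=\{(x,f(x)):x\in I\},
$$
where $I$ is an interval. We call $\CCC$ \emph{$C^{(2)}$ non-degenerate} if
$f\in C^{(2)}(I)$ and $f''$ is not identically zero.

Badziahin and Velani \cite{BV} settled the problem for all such curves,
building on the proof of Schmidt's conjecture in \cite{BPV}. Their theorem has
since been recovered from stronger ones. Beresnevich \cite{Ber} treated curves
in $\RR^n$, using lattice point counting and a theorem of Bernik, Kleinbock and
Margulis. An, Beresnevich and Velani \cite{ABV} proved a winning statement for
planar curves. Following An \cite{An}, they attach a rational line to each
rational point near the curve and run an induction on a tree of intervals.
In the analytic case, winning statements in all dimensions are due to
Beresnevich, Nesharim and Yang \cite{BNY} for curves and to Datta and Shao
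\cite{DS} for manifolds. Both rest on quantitative non-divergence for fractal
measures.

Our aim is to reach the theorem of \cite{BV} directly. None of the results
just mentioned is used.

\subsection{The results}

Throughout, $\dim$ denotes Hausdorff dimension.

\begin{theorem}\label{curves}
Let $(i_t,j_t)$ be a finite or countable family of pairs satisfying
\eqref{weights}. For every $C^{(2)}$ non-degenerate planar curve $\CCC$,
$$
\dim\Big(\bigcap_t\bad(i_t,j_t)\cap\CCC\Big)=1 .
$$
\end{theorem}

The finite case is \cite[Theorem~1]{BV}, and the unrestricted countable case
was obtained in \cite{ABV}. A small change in the proof deals with lines. The
next statement contains \cite[Theorem~2]{BV}, and its Diophantine condition is
that of \cite[Theorem~1.2]{ABV}.

\begin{theorem}\label{lines}
Let $(i_t,j_t)$ be as above and put $\sigma:=\sup_t\min\{i_t,j_t\}$. Let
${\rm L}_{\alpha,\beta}$ be the line $y=\alpha x+\beta$, where $\alpha\ne0$. If
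\begin{equation}\label{dioph}
\liminf_{q\to\infty}\,q^{\tau}\max\{\|q\alpha\|,\|q\beta\|\}>0
\end{equation}
for some $\tau>0$ with $\sigma\tau<1$, then
$$
\dim\Big(\bigcap_t\bad(i_t,j_t)\cap{\rm L}_{\alpha,\beta}\Big)=1 .
$$
\end{theorem}

\begin{remark}
The idea is as follows. With each point of $\CCC$ outside $\bad(i,j)$ we
associate a moving lattice in $\RR^3$. We stop it at the \emph{first} time
that either it or its dual contains a vector of length $\ve$. Suppose that two
nearby points stop at comparable times, with vectors of comparable shape. The
cross product of these vectors lies in the opposite lattice and is quadratic
in $\ve$. Were it non-zero, it would have stopped us earlier. Hence the two
vectors come from the same integer vector, and this forces the two points to
be much closer than we assumed.

This stopping rule is the source of the simplification. It makes the
arithmetic part of the proof a statement about two points, independent of any
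Cantor construction or game. We need no lattice point counting, no
non-divergence estimate and no theorem of Minkowski or transference. Parallel
lines and nearly tangent lines require no separate treatment.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The closest earlier arguments are those of
\cite{An,ABV}, where a single rational line is shown to account for a whole
class of dangerous intervals. Lemma~\ref{same} is our version of this, and its
first case is a form of the simplex lemma (see \cite{KTV}). The length $\ell$
in \eqref{ell} corresponds to the estimate in \cite[Lemma~1]{BV} and to the
height used in \cite{ABV}. The principle that lines with a smaller derivative
should be examined on longer intervals comes from \cite{BPV,BV}. The passage to
lattices is due to Dani \cite{Dani} and Kleinbock \cite{Kl}, and matrices
recording the derivative are used in \cite{Ber,BNY}. Watching sublattices of
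all ranks at once is familiar from \cite{KM}. Finally, the recursion in
Lemma~\ref{cantor} is that of the generalised Cantor sets of \cite{BVmad}, and
our thin sets are modelled on the potential games used in \cite{NS,BHNS}.
\end{remark}

\section{Preliminaries}\label{prelim}

In Theorem~\ref{curves} only the lower bound needs proof, so we may pass to a
subarc. On an interval where $f''\ne0$, the function $f'$ has at most one zero.
We may therefore assume that $I$ is compact and that, for some $\kappa\ge1$,
\begin{equation}\label{kappa}
\kappa^{-1}\le|f'(x)|\le\kappa\quad\text{and}\quad
\kappa^{-1}\le|f''(x)|\le\kappa\qquad\forall\ x\in I .
\end{equation}
All intervals below are closed. Call a set $X\subset\RR$ \emph{thin} if there
is a constant $D$ such that, for every sufficiently large $m\in\NN$, we can
write
$$
X=\bigcup_{n\ge m}\ \bigcup_{k=m}^{n}S_{n,k},
$$
where the sets $S_{n,k}$ have the following property.
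\begin{equation}\label{thin}
\begin{array}{c}
\text{For each interval $J$ of length $2^{k-n}$, the set $S_{n,k}\cap J$}\\
\text{can be covered by $D$ intervals of length $2^{-n}$.}
\end{array}
\end{equation}
The sets $S_{n,k}$ may depend on $m$, but $D$ may not. A bi-Lipschitz image of
a thin set is thin: if $M\in\NN$ is a Lipschitz constant for the map and its
inverse, replace $D$ by $M^2D$. The heart of the paper is the following
statement.

\begin{proposition}\label{key}
Let $f$ satisfy \eqref{kappa} and let $(i,j)$ satisfy \eqref{weights} with
$i\ge j$. Then the set
$$
X:=\{x\in I:(x,f(x))\notin\bad(i,j)\}
$$
is thin.
\end{proposition}

For its proof we fix $m\in\NN$ and put
$$
\ve:=2^{-3m}.
$$
We write $a\ll b$ if $a$ is at most a constant multiple of $b$, and
$a\asymp b$ if $a\ll b\ll a$. Until \S\ref{seclines} the implied constants
depend on $\kappa$ alone. In particular, they do not depend on $m$.

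\subsection{Interpretation in terms of lattices}\label{lattices}

An integer vector can be read as a rational line $(C,A,B)$ or as a rational
point $(q,p,r)$. Accordingly, we associate with it the function
$$
F(x):=C+Ax+Bf(x)\qquad\text{or}\qquad G(x):=r-qf(x)-f'(x)(p-qx).
$$
Note that
\begin{equation}\label{deriv}
F''(x)=Bf''(x)\qquad\text{and}\qquad G'(x)=-f''(x)(p-qx).
\end{equation}
For $x\in I$ and $Q\ge1$ let
$$
g=g(x,Q):=
\begin{pmatrix}Q&0&0\\0&Q^{-i}&0\\0&0&Q^{-j}\end{pmatrix}
\begin{pmatrix}1&x&f(x)\\0&1&f'(x)\\0&0&1\end{pmatrix},
$$
and let $g^*=g^*(x,Q)$ be its inverse transpose. Writing column vectors as
rows, we have
\begin{align*}
g\,(C,A,B)&=\big(\,QF(x),\ Q^{-i}F'(x),\ Q^{-j}B\,\big),\\
g^*(q,p,r)&=\big(\,Q^{-1}q,\ Q^{i}(p-qx),\ Q^{j}G(x)\,\big).
\end{align*}
Since $\det g=1$, the cross product satisfies
\begin{equation}\label{cross}
gu\times gv=g^*(u\times v)\qquad\text{and}\qquad
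g^*u\times g^*v=g(u\times v).
\end{equation}
With $|\cdot|$ the maximum norm, put
$$
\mu(x,Q):=\min_{v\in\ZZ^3\setminus\{0\}}\min\{|g(x,Q)v|,\ |g^*(x,Q)v|\}.
$$

\begin{lemma}\label{stop}
For each $x\in X$ there is a number $Q_x>1$ such that
\begin{equation}\label{first}
\mu(x,Q_x)=\ve\qquad\text{and}\qquad
\mu(x,T)>\ve\quad\text{whenever }\ 1\le T<Q_x .
\end{equation}
\end{lemma}

\begin{proof}
When $Q=1$ both matrices are triangular with ones on the diagonal, so
$\mu(x,1)\ge1$. Multiplying $Q$ by $a\ge1$ changes each norm by a factor of at
most $a$, so $\mu$ is continuous in $Q$. It remains to find some $Q$ with
$\mu(x,Q)\le\ve$.

Suppose that $j>0$ and let $c:=\ve^2/(1+\kappa)$. As $x\in X$, there are
integers $q\ge1$, $p$, $r$ with $|p-qx|\le cq^{-i}$ and
$|r-qf(x)|\le cq^{-j}$. Since $i\ge j$, we get $|G(x)|\le\ve^2q^{-j}$. Hence
$|g^*(q,p,r)|\le\ve$ for $Q=q/\ve$.

If $j=0$ then $x\notin\bad$, so $|p-qx|\le\ve^2/q$ for some integers $q\ge1$
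and $p$. Hence $|g(p,-q,0)|\le\ve$ for $Q=q/\ve$.
\end{proof}

\subsection{Point type and line type}\label{types}

For each $x\in X$ fix an integer vector $v_x$ at which the minimum
$\mu(x,Q_x)$ is attained. It is necessarily primitive. We now attach a length
$\ell=\ell_x$ to $x$. Write $Q=Q_x$.

\medskip\noindent$\bullet$ We say that $x$ is of \emph{point type} if
$|g^*(x,Q)v_x|=\ve$. Let $v_x=(q,p,r)$. The last two coordinates of $g^*v_x$
do not grow in size when $Q$ decreases, so \eqref{first} forces $|q|=\ve Q$.
We put $\ell:=Q^{-1-i}$, and then
\begin{equation}\label{near}
|x-p/q|\le \ve Q^{-i}/|q|=\ell .
\end{equation}

\noindent$\bullet$ Otherwise $|g(x,Q)v_x|=\ve$, and we say that $x$ is of
\emph{line type}. Let $v_x=(C,A,B)$. Since $|F(x)|<1$ we have $(A,B)\ne(0,0)$.
Thus either $|B|\ge1$, or $B=0$ and $|F'(x)|=|A|\ge1$. We define $\ell>0$ by
\begin{equation}\label{ell}
\max\{\,|F'(x)|\,\ell,\ |B|\,\ell^2\,\}=\ve/Q .
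\end{equation}

\noindent For both types we put
\begin{equation}\label{KN}
K=K_x:=\ell\,Q^{1+i}\qquad\text{and}\qquad N=N_x:=\ve^{-1/3}K^{1/8}.
\end{equation}

\begin{lemma}\label{sizes}
For each $x\in X$ we have $1\le K\le Q^2$ and $2^m\le N\le 1/\ell$.
\end{lemma}

\begin{proof}
First, $\ell\le(\ve/Q)^{1/2}<1$. For point type this holds because
$\ell\le1/Q$ and $\ve Q=|q|\ge1$. For line type it follows from \eqref{ell},
because $|F'(x)|\ge1$ or $|B|\ge1$. Consequently $K\le Q^2$ and
$N\ell\le\ve^{1/6}Q^{-1/4}\le1$.

For point type $K=1$. For line type both $|F'(x)|$ and $|B|$ are at most
$\ve Q^i$, so \eqref{ell} gives $\ve/Q\le\ve Q^i\ell$, that is, $K\ge1$. In
both cases $N\ge\ve^{-1/3}=2^m$.
\end{proof}

\section{Cantor sets and the application}

Before proving Proposition~\ref{key}, we show that it implies
Theorem~\ref{curves}.

\subsection{Avoiding thin sets}

\begin{lemma}\label{cantor}
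Let $X_1,X_2,\ldots$ be thin sets and let $I$ be a compact interval of positive
length. Then $Y:=I\setminus\bigcup_tX_t$ has Hausdorff dimension one.
\end{lemma}

\begin{proof}
After an affine change of variable, $I=[0,1]$. Suppose that $\dim Y<s$ for some
$s\in(0,1)$, and put $\lambda:=2^s$ and $\delta:=(2-\lambda)/12$. Cover $Y$ by
intervals $U$, each with length of the form $2^{-n}$, $n\ge1$, so that
$\sum|U|^s\le\delta$. At most $\delta\lambda^n$ of them have length $2^{-n}$.
Let $D_t$ be the constant attached to $X_t$. Decompose $X_t$ into sets
$S^t_{n,k}$ ($m_t\le k\le n$) satisfying \eqref{thin}, with the integers
$m_t\ge1$ so large that
$$
\sum_tD_t\sum_{k\ge m_t}\lambda^{-k}\le\delta .
$$
The intervals $U$ and the sets $S^t_{n,k}$ together cover $I$. We shall find a
point of $I$ that avoids them all.

Let $\JJ_0:=\{I\}$. To obtain $\JJ_n$, bisect the intervals of $\JJ_{n-1}$ and
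discard each half that meets an interval $U$ of length $2^{-n}$, or meets
$S^t_{n,k}$ for some $t$ and $k$. An interval of length $2^{-n}$ meets at most
three halves. So, by \eqref{thin}, the set $S^t_{n,k}$ meets at most $3D_t$ of
the halves inside any one interval of $\JJ_{n-k}$. Writing $a_n:=\#\JJ_n$, we
obtain
$$
a_n\ \ge\ 2a_{n-1}-3\delta\lambda^n-3\sum_tD_t\sum_{k=m_t}^na_{n-k}.
$$
We claim that $a_n\ge\lambda a_{n-1}$ for all $n\ge1$. If this holds for all
smaller indices, then $a_{n-k}\le\lambda^{1-k}a_{n-1}$ for $1\le k\le n$. The
case $k=n$ reads $\lambda^n\le\lambda a_{n-1}$. Therefore
$$
a_n\ \ge\ (2-6\lambda\delta)\,a_{n-1}\ \ge\ (2-12\delta)\,a_{n-1}
\ =\ \lambda a_{n-1},
$$
as claimed. Thus no $\JJ_n$ is empty, and by compactness some point lies in an
interval of every $\JJ_n$. This point belongs to no $U$ and to no $S^t_{n,k}$,
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{curves} modulo
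Proposition~\ref{key}}\label{appl}

Let $X_t:=\{x\in I:(x,f(x))\notin\bad(i_t,j_t)\}$. If $i_t\ge j_t$, then $X_t$
is thin by Proposition~\ref{key}. If $i_t<j_t$, we interchange the coordinates.
The function $f^{-1}$ satisfies \eqref{kappa} on $f(I)$ with $\kappa^4$ in
place of $\kappa$, so the proposition shows that
$$
f(X_t)=\{y\in f(I):(y,f^{-1}(y))\notin\bad(j_t,i_t)\}
$$
is thin. As $f$ is bi-Lipschitz, $X_t$ is thin in this case too. By
Lemma~\ref{cantor}, the set $I\setminus\bigcup_tX_t$ has dimension one. Its
image under the bi-Lipschitz map $x\mapsto(x,f(x))$ is
$\bigcap_t\bad(i_t,j_t)\cap\CCC$. \qed

\section{Forcing the vectors to coincide}\label{forcing}

We return to the setting of \S\ref{prelim} and define
$$
S_{n,k}:=\{x\in X:\ 2^{-n-1}<\ell_x\le2^{-n},\quad 2^k\le N_x<2^{k+1}\}.
$$
If $x\in S_{n,k}$, then Lemma~\ref{sizes} gives $k\ge m$ and
$2^{k-n-1}<N_x\ell_x\le1$. Hence $X$ is the union of the sets $S_{n,k}$ with
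$m\le k\le n$. By \eqref{KN}, any two points $x,y\in S_{n,k}$ satisfy
\begin{equation}\label{comp}
\ell_x\asymp\ell_y,\qquad K_x\asymp K_y\qquad\text{and}\qquad Q_x\asymp Q_y .
\end{equation}

\begin{lemma}\label{same}
Let $m$ be sufficiently large in terms of $\kappa$. If $x,y\in S_{n,k}$ are of
the same type and $|x-y|\le2^{k-n}$, then $v_y=\pm v_x$.
\end{lemma}

\begin{proof}
Let $Q,\ell,K,N$ be the quantities attached to $x$, and let $g=g(x,Q)$. We use
\eqref{comp} freely. Note that
$$
|x-y|\le 2N\ell\qquad\text{and}\qquad|x-y|\le1 .
$$
Both vectors are primitive, so it is enough to show that the integer vector
$w:=v_x\times v_y$ is zero.

\medskip\noindent$\bullet$ \emph{Point type.} Here $N=\ve^{-1/3}$ and
$Q\ell=Q^{-i}$. Let $v_y=(q,p,r)$, with associated function $G$. For $z$
between $x$ and $y$,
$$
|p-qz|\ \le\ |p-qy|+2|q|N\ell\ \ll\ N\ve Q^{-i}.
$$
By \eqref{deriv} and the fact that $i\ge j$, it follows that
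$$
|G(x)|\ \ll\ |G(y)|+N\ve Q^{-i}\ \ll\ N\ve Q^{-j}.
$$
Also $|q|\ll\ve Q$. Thus $|g^*v_y|\ll N\ve$, while $|g^*v_x|=\ve$. By
\eqref{cross},
$$
|gw|\ \ll\ N\ve^2\ =\ \ve^{5/3}.
$$
For large $m$ this gives $|gw|<\ve$, and so $w=0$ by \eqref{first}.

\medskip\noindent$\bullet$ \emph{Line type.} Let $v_y=(C,A,B)$, with associated
function $F$. Taylor's formula at $y$, together with \eqref{deriv} and with
\eqref{ell} for $y$, gives
\begin{equation}\label{taylor}
\begin{aligned}
|F(x)|&\ \ll\ |F(y)|+|F'(y)|N\ell+|B|N^2\ell^2\ \ll\ N^2\ve/Q,\\
|F'(x)|&\ \ll\ |F'(y)|+|B|N\ell\ \ll\ N\ve/(Q\ell)\ =\ N\ve Q^i/K .
\end{aligned}
\end{equation}
Also $|B|\ll\ve Q^j$. The middle coordinate of $gv_x$ has size at most $\ve/K$,
by \eqref{ell} for $x$. So, comparing absolute values coordinate by coordinate,
$$
gv_x\ll\ve\,(1,K^{-1},1)\qquad\text{and}\qquad gv_y\ll N^2\ve\,(1,K^{-1},1).
$$
By \eqref{cross},
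$$
g^*w\ \ll\ N^2\ve^2\,(K^{-1},1,K^{-1}).
$$
Now go back to the time $T:=QK^{-1/2}$, which lies in $[1,Q]$ by
Lemma~\ref{sizes}. This multiplies the three coordinates by $K^{1/2}$,
$K^{-i/2}$ and $K^{-j/2}$ respectively. Since $i\ge1/2$ and $K\ge1$,
\begin{equation}\label{back}
|g^*(x,T)w|\ \ll\ N^2\ve^2K^{-1/4}\ \le\ \ve^{4/3}.
\end{equation}
For large $m$ this gives $|g^*(x,T)w|<\ve$, and again $w=0$ by \eqref{first}.
\end{proof}

\section{The finale: proof of Proposition~\ref{key}}\label{finale}

It remains to verify \eqref{thin}. Let $m$ be as in Lemma~\ref{same} and let
$J$ be an interval of length $2^{k-n}$.

The elements of $S_{n,k}\cap J$ of point type share one vector $\pm(q,p,r)$.
By \eqref{near}, they all lie within $2^{-n}$ of $p/q$.

The elements of line type share one vector $\pm(C,A,B)$, and hence one function
$\pm F$. Since $F'$ is monotone, $I$ splits into at most two intervals on each
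of which $F'$ does not change sign. Let $x$ and $y$ be two such elements in the
same interval, labelled so that $|F'(x)|\le|F'(y)|$. By \eqref{kappa}, for $z$
between them we have $|F'(z)|\ge|F'(x)|+\kappa^{-1}|B||z-x|$. Integrating, and
using \eqref{comp}, we get
\begin{equation}\label{integ}
|F'(x)|\,|x-y|+\frac{|B|}{2\kappa}\,|x-y|^2\ \le\ |F(x)-F(y)|
\ \le\ \frac{\ve}{Q_x}+\frac{\ve}{Q_y}\ \ll\ \frac{\ve}{Q_x}.
\end{equation}
By \eqref{ell}, the last quantity equals $|F'(x)|\ell_x$ or $|B|\ell_x^2$.
Either way, $|x-y|\ll\ell_x\le2^{-n}$.

Thus $S_{n,k}\cap J$ is a union of at most three sets of diameter
$\ll2^{-n}$. This gives \eqref{thin} with $D$ depending only on $\kappa$, and
completes the proof of Proposition~\ref{key} and Theorem~\ref{curves}. \qed

\section{Proof of Theorem~\ref{lines}}\label{seclines}

Let $f(x)=\alpha x+\beta$ on a compact interval $I$, and put
$\theta:=1-\sigma\tau\in(0,1]$. Implied constants, and the meaning of `large
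$m$', may now depend on $\alpha,\beta,\sigma,\tau$ and $I$. If the maximum in
\eqref{dioph} vanished at some $q$, it would vanish at all multiples of $q$.
Hence
\begin{equation}\label{dioph2}
\max\{\|q\alpha\|,\|q\beta\|\}\gg q^{-\tau}\qquad\forall\ q\in\NN .
\end{equation}

Condition \eqref{dioph} survives an interchange of coordinates, which replaces
$(\alpha,\beta)$ by $(1/\alpha,-\beta/\alpha)$. Indeed, let $a$ and $b$ be
integers nearest to $q/\alpha$ and $q\beta/\alpha$, and let $\rho$ be the
larger of the two errors. Then $|a\alpha-q|\ll\rho$ and $|a\beta-b|\ll\rho$.
For large $q$ we have $1\le|a|\ll q$, so \eqref{dioph2} gives
$\rho\gg q^{-\tau}$. By the argument of \S\ref{appl}, it is therefore enough to
show that $X$ is thin when $j\le i$ and $j\le\sigma$.

Lemma~\ref{stop} uses only an upper bound for $|f'|$, so $Q_x$, $v_x$ and the
two types are defined as before. Let $x$ be of line type, with $Q=Q_x$ and
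$v_x=(C,A,B)$. The derivative $F'=A+B\alpha$ is constant, and we claim that for
large $m$
\begin{equation}\label{slope}
|F'|\gg Q^{\theta-1}.
\end{equation}
If $B=0$ then $|F'|\ge1$. Otherwise $1\le|B|\le Q^{\sigma}$. As
$C+B\beta=F(x)-xF'$, it follows from \eqref{dioph2} that
$$
Q^{\theta-1}\ \le\ |B|^{-\tau}\ \ll\ \max\{|A+B\alpha|,|C+B\beta|\}
\ \ll\ |F'|+\ve/Q .
$$
The last term is at most $\ve Q^{\theta-1}$, so for large $m$ it can be
absorbed on the left. This proves \eqref{slope}.

We change two definitions. For line type we put $\ell:=\ve/(Q|F'|)$, and for
both types we put $N:=\ve^{-1/3}K^{\theta/8}$. For large $m$ both types satisfy
$\ell\le(\ve/Q^{\theta})^{1/2}$: for line type by \eqref{slope}, and for point
type as before. Hence $K\le Q^2$ and $N\ell\le\ve^{1/6}Q^{-\theta/4}\le1$.
Moreover $K=1$ for point type and $K=\ve Q^i/|F'|\ge1$ for line type. Thus
Lemma~\ref{sizes} holds.

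Define $S_{n,k}$ as in \S\ref{forcing}, so that \eqref{comp} again holds. The
proof of Lemma~\ref{same} used the bound on $|B|\ell^2$ only for the terms of
\eqref{taylor} that contain $B$. These terms are now absent, because $F''=0$.
Inequality \eqref{back} remains true because $\theta\le1$. So Lemma~\ref{same}
holds as well. Finally, in \S\ref{finale} we replace \eqref{integ} by
$$
|F'|\,|x-y|\ =\ |F(x)-F(y)|\ \ll\ \ve/Q_x\ =\ |F'|\,\ell_x ,
$$
which again gives $|x-y|\ll2^{-n}$. Therefore $X$ is thin. \qed

\end{document}
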